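# When Is the Logarithmic Law of Cooperative Localization Attainable?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Cramér–Rao bound suggests that the mean-squared error (MSE) of cooperative localization in a planar network grows only as $\log R$, where $R$ is the anchor spacing. This paper determines the error that an estimator can actually guarantee from range measurements, at fixed node density, noise level and sufficiently large radio range. The deployment is unknown and arbitrary, apart from having no large gaps. The ranging errors are independent, bounded and zero-mean. With one measurement per link, the minimax MSE is $\Theta(R^2)$, the same order as with no measurements. With two measurements per link, it is $\Theta(\log R)$. The Cramér–Rao bounds for the two cases differ only by a factor of two. A lower bound of $R^{2-o(1)}$ also holds for a single Gaussian measurement per link when the link variances are unknown.

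## I. Introduction

In cooperative localization, agents find their positions from measurements with nearby nodes, only a few of which are anchors with known positions. When anchors are sparse, position information must travel over many hops. The basic question about a massive network is how much error accumulates along the way.

The standard tool is the squared position error bound (SPEB), which is the Cramér–Rao bound for one agent [2]. Xiong, Wu, Shen and Win [1] showed that it grows only logarithmically with the anchor spacing $R$, even when nodes measure only ranges. From simulations with ranges and bearings, they suggested that their bounds are likely to be attainable. They also raised the question of how accuracy trades against communication.

A Cramér–Rao bound does not by itself provide an estimator. Here the gap matters, because the number of unknowns grows with the network while each unknown enters only a bounded number of measurements. This is the incidental parameter setting of Neyman and Scott [8]. A nonlinear operation on noisy ranges can create a small bias at each hop, and such biases can add up linearly.

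Earlier achievability results do not cover this regime. If links measure displacement vectors, the problem is linear and least squares attains the logarithmic law [3]. For ranges, the bias can be removed by repeating each measurement indefinitely [5]. Minimax rates are known when all pairs are measured [6], although unequal noise variances can bias classical scaling [13]. Javanmard and Montanari [4] treat local ranges with adversarial errors and degrees of at least logarithmic order. They propose independent zero-mean errors on squared ranges as a direction for further work. For synchronization over compact groups, averages of products along paths give accurate unbiased estimators in dimension three and higher, while planar $SO(2)$ synchronization is impossible [7].

This paper finds the minimax error of range-only localization at constant noise, for a class that includes bounded-degree networks. Table I compares the scaling laws.

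**Table I. Error scaling in planar networks.**

| Source | Data on each link | Quantity | Scaling |
|---|---|---|---|
| [3] | Displacement vector | MSE of least squares | $\Theta(\log R)$ |
| [1] | Range | SPEB | $\Theta(\log R)$ |
| Theorem 1 | One unbiased range | Minimax MSE | $\Theta(R^2)$ |
| Theorem 1 | Two unbiased ranges | Minimax MSE | $\Theta(\log R)$ |
| Theorem 3 | One Gaussian range, unknown variance | Minimax MSE | $R^{2-o(1)}$ |

The contributions are the following.

- We show that one unbiased range per link does not determine the large-scale shape of a network. Near any configuration of separated nodes, there are two random deployments whose positions differ by order $R$ and whose measurements have exactly the same law.
- We prove an approximate version for Gaussian errors with unknown variances.
- We construct an estimator with MSE $O(\log R)$ from two ranges per link, or from one unbiased squared range. It needs no model of the deployment and no knowledge of the error distributions.
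- We deduce that a number of bits per link independent of $R$ suffices for the logarithmic law.

Section II gives the model and the main theorem. Sections III and IV treat one and two measurements per link. Section V discusses consequences and limitations, and Section VI concludes. Proofs are in the appendices.

*Notations:* $|\cdot|$ is the Euclidean norm, $\|\cdot\|_q$ is the $L^q$ norm of a random variable, and $t_+=\max(t,0)$. The closed disc of center $y$ and radius $r$ is $B(y,r)$. The coordinate vectors are $\mathbf e_1,\mathbf e_2$. The constant $C$ may change from line to line and never depends on $R$.

We use three standard facts.

- **Korn's inequality** [12]. For an $H^1$ vector field $u$ on a square, there is a skew matrix $\Omega$ with $\int|\nabla u-\Omega|^2\le C\int|\operatorname{sym}\nabla u|^2$. For compactly supported $u$ on the plane, one may take $\Omega=0$.
- **Grid resistances.** The effective resistance between two vertices of an $N\times N$ grid is $O(\log N)$. In $\mathbb Z^2$, the resistance from a vertex to the set of vertices at distance at least $N$ is $\Theta(\log N)$.
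- **Marcinkiewicz–Zygmund inequality.** For independent centered $X_i$ and $q\ge2$, we have $\|\sum\omega_iX_i\|_q\le C_q|\omega|\max_i\|X_i\|_q$.

## II. System Model and Minimax Error

Nodes have distinct positions $p_i\in\mathbb R^2$, with finitely many in each bounded set. To avoid boundary effects, the network fills the plane.

**Condition 1.** Every closed disc of radius $1$ contains a node, and every closed disc of radius $R$ contains an anchor.

Let $\mathcal D_R$ be the class of deployments satisfying Condition 1. The quantity $R^{-2}$ plays the role of the anchor density. Nodes $i$ and $j$ are linked when $d_{ij}:=|p_i-p_j|\le\rho$, where $\rho\ge2$. Each link provides $k$ measurements

$$y_{ij}^{(l)}=d_{ij}+z_{ij}^{(l)},\qquad \mathbb E\,z_{ij}^{(l)}=0,\qquad |z_{ij}^{(l)}|\le\sigma\le1. \tag{1}$$

The errors are independent. Their laws are otherwise arbitrary and may depend on the link and on the positions. An estimator sees the graph, the anchor positions and the measurements, and it may be randomized. Define

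$$\mathrm{mse}_k(R):=\inf_{\hat p}\ \sup\ \mathbb E|\hat p_i-p_i|^2,$$

where the supremum is over deployments in $\mathcal D_R$, error laws and agents $i$.

**Theorem 1.** There is an absolute constant $\rho_0$ such that, for fixed $\rho\ge\rho_0$, $\sigma\in(0,1]$ and $k$, as $R\to\infty$,

$$\mathrm{mse}_k(R)=\begin{cases}\Theta(R^2),&k=1,\\ \Theta(\log R),&k\ge2.\end{cases}$$

*Proof:* Appendix A deduces this from Theorems 2 and 4 below. ∎

The lower bounds hold even when the geometry is nearly known. A *reference configuration* is a set of points $x_i$ at mutual distances at least $1$, some of them anchors, with a graph whose links have length at most $\rho$. Let $\mathcal P_\varepsilon$ be the set of $p$ that agree with $x$ on the anchors and satisfy

$$|(p_i-x_i)-(p_j-x_j)|\le\varepsilon|x_i-x_j|\quad\text{for all }i,j.$$

In statements about $\mathcal P_\varepsilon$, the graph is fixed and the estimator knows $x$.

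The *lattice network* has nodes $a\mathbb Z^2$, anchors $a\lfloor R\rfloor\mathbb Z^2$, and all links of length at most $\rho$. We choose $a\in[1,1.1]$ so that no two nodes are at distance exactly $\rho$.

Let $I_{ij}$ be the Fisher information of a link about its length. The SPEB of agent $i$ is

$$\sum_{m=1}^2\sup_u\frac{\langle u_i,\mathbf e_m\rangle^2}{\mathcal J(u)},\qquad \mathcal J(u)=\sum_{\text{links }jl}I_{jl}\Big\langle\frac{p_j-p_l}{d_{jl}},u_j-u_l\Big\rangle^2,$$

where $u$ ranges over finitely supported displacements that vanish on the anchors. The logarithmic law of [1] holds uniformly near the lattice.

**Proposition 1.** In the lattice network, suppose all $I_{ij}$ lie between two positive constants. For small $\varepsilon$, the largest SPEB is $\Theta(\log R)$, uniformly over $p\in\mathcal P_\varepsilon$.

*Proof:* See Appendix A. ∎

## III. One Measurement per Link

### A. A Single Agent and Its Neighbors

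Let $\varepsilon\le\sigma/(4\rho)$ and $d^0_{ij}=|x_i-x_j|$. Consider randomized rounding of the range:

$$y_{ij}=d^0_{ij}\pm\frac\sigma2\quad\text{with probability}\quad\frac12\pm\frac{d_{ij}-d^0_{ij}}{\sigma}. \tag{2}$$

This channel satisfies (1) on $\mathcal P_\varepsilon$. Its Fisher information lies between $4/\sigma^2$ and $16/(3\sigma^2)$, so Proposition 1 applies.

Suppose an agent has a random position $\xi$ and neighbors at $b_1,\dots,b_m$. The probabilities in (2) are affine in the ranges. Hence the joint law of its $m$ measurements is determined by the expectations of the products

$$\phi_S(\xi;b)=\prod_{l\in S}|\xi-b_l|,\qquad S\subseteq\{1,\dots,m\}.$$

**Lemma 1.** Let $b_1,\dots,b_m$ be distinct, and let the functions $A_S$ be real-analytic on $\mathbb R^2$. If $\sum_SA_S\phi_S$ vanishes on a nonempty open set, then every $A_S$ is zero.

*Proof:* See Appendix B. ∎

In particular, the products are linearly independent. A small movement of the neighbors can therefore be hidden completely by reshaping the distribution of $\xi$. Squared ranges behave differently: any four functions $|\xi-b_l|^2$ satisfy an affine relation, whose coefficients carry information about the $b_l$.

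### B. Massive Networks

Applying this observation to all agents in a suitable order hides a deformation of the whole network. The argument belongs to the family of moment-matching lower bounds [9].

**Theorem 2.** Take any reference configuration, $0<\varepsilon\le\sigma/(4\rho)$, and the channel (2). There is $\delta>0$, depending only on $\rho$ and $\varepsilon$, such that every estimator and every agent $i$ satisfy

$$\sup_{p\in\mathcal P_\varepsilon}\mathbb E|\hat p_i-p_i|^2\ge(\delta R_i-\varepsilon)_+^2,$$

where $R_i$ is the distance from $x_i$ to the nearest anchor.

*Proof:* See Appendix B. ∎

The channel is known to the estimator, and $\sigma$ may be arbitrarily small. The effect also occurs without quantization.

**Theorem 3.** In the lattice network, let $y_{ij}\sim\mathcal N(d_{ij},s_{ij})$ be independent, with unknown variances $s_{ij}\in[\sigma^2/2,2\sigma^2]$. For all $\varepsilon,\kappa>0$, the minimax MSE over $\mathcal P_\varepsilon$, the variances and the agents is $\Omega(R^{2-\kappa})$.

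*Proof:* See Appendix C. ∎

The mean and variance of a Gaussian are orthogonal parameters. The unknown variances therefore leave the SPEB unchanged, and it remains $\Theta(\log R)$ for small $\varepsilon$.

## IV. Two Measurements per Link

Two measurements give the statistic $S_{ij}=(y^{(1)}_{ij}y^{(2)}_{ij})_+$, which satisfies

$$|\sqrt{S_{ij}}-d_{ij}|\le1,\qquad \mathbb E\,S_{ij}=d_{ij}^2\ \text{ whenever }d_{ij}\ge1. \tag{3}$$

**Theorem 4.** Suppose the links provide independent $S_{ij}\ge0$ satisfying (3). There are absolute constants $\rho_0$ and $C$ such that, for $\rho\ge\rho_0$ and $R\ge2$, some estimator satisfies

$$\mathbb E|\hat p_i-p_i|^2\le C\log R$$

for every deployment in $\mathcal D_R$ and every agent $i$.

*Proof:* See Appendix E. ∎

The rest of this section presents the ingredients.

### A. Labelling the Nodes

A coarse map of the network can be made without using the short links.

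**Lemma 2.** Given $\varepsilon\in(0,1)$ and $L_0\ge1$, there are $h$ and $\rho_0$ with the following property for $\rho\ge\rho_0$. Independently of the measurements on links shorter than $\rho/5$, one can assign distinct nodes to the labels $x\in\mathbb Z^2$ so that, with lengths measured in units of $h$:

1. $\big||p_x-p_y|-|x-y|\big|\le\varepsilon|x-y|$ for all labels $x,y$.
2. For each node, a labelled node within distance $1$ of it is known.
3. If $0<|x-y|\le20L_0$, then $x$ and $y$ share one of these short links, and $S_{xy}$ is unbiased with error at most $\varepsilon|x-y|$.

*Proof:* See Appendix D. ∎

We condition on the labelling from now on. If $\sum\alpha_x=\sum\beta_y=0$, then

$$\Big\langle\sum\alpha_xp_x,\sum\beta_yp_y\Big\rangle=-\frac12\sum\alpha_x\beta_y|p_x-p_y|^2. \tag{4}$$

Thus unbiased squared distances give unbiased inner products. If also $\sum\alpha_xx=0$, and the labels involved have diameter at most $\ell$, then (4) and Lemma 2 give

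$$\Big|\sum\alpha_xp_x\Big|\le C\sqrt\varepsilon\,\ell\sum|\alpha_x|. \tag{5}$$

### B. Exactly Unbiased Estimates over Many Hops

Passing from one local frame to the next requires a matrix inverse, which normally creates bias. We avoid this by accepting a matrix with probability proportional to its determinant. This device comes from unbiased ratio estimation [10] and volume sampling [11].

The *site* $z\in10\mathbb Z^2$ consists of the six nodes $z,z+\mathbf e_1,z+\mathbf e_2$ and $z',z'+\mathbf e_1,z'+\mathbf e_2$, where $z'=z+(2,2)$. Its label is $z$ and its position is $p_z$. Set

$$V=[\,p_{z+\mathbf e_1}-p_z,\ p_{z+\mathbf e_2}-p_z\,],$$

define $V'$ in the same way from $z'$, and let $G=V'^{\mathsf T}V=I+O(\varepsilon)$.

The nine links between the two triples are the *internal links* of the site. By (4), they give an unbiased estimate $\hat G=G+O(\varepsilon)$. By the Cauchy–Binet formula, $\det\hat G$ is a linear combination of $2\times2$ minors of the $3\times3$ array of measurements. These measurements are independent, so $\mathbb E\det\hat G=\det G$.

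*Accept* the site with probability $\frac12\det\hat G$. Then

$$\mathbb E[\hat G^{-1}\mid\text{accepted}]=\frac{\mathbb E\operatorname{adj}\hat G}{\mathbb E\det\hat G}=G^{-1},\qquad VG^{-1}V'^{\mathsf T}=I. \tag{6}$$

The *pattern* is the set of accepted sites. Given the pattern, the links remain independent, provided that the internal links of each site are treated as one block.

**Proposition 2.** Fix $q=40$. For suitable $L_0$ and all sufficiently small $\varepsilon$, the pattern determines a set of *good* sites with the following properties.

1. The distance $H(y)$ from a label $y$ to the nearest good site has moments of all orders, bounded uniformly in $y$.
2. Let $x,y,z$ be good sites, not necessarily distinct, of diameter at most $\ell$, where $\ell\ge1$. Put $w=p_x-2p_y+p_z$. Given the pattern, $|p_x-p_y|^2$ and $|w|^2$ have unbiased estimators with $L^q$ errors at most
$$C\ell^{5/4}\qquad\text{and}\qquad C(|w|+\ell^{1/4})\,\ell^{1/4},$$
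respectively. They use only links among nodes of sites within distance $C\ell$ of $x$.

*Proof:* See Appendix D. ∎

### C. From Polynomial to Logarithmic Error

Proposition 2 gives positions with error $O(R^{1/4})$. We use these as a pilot estimate, to select nearly straight rows of nodes. Let $r$ be a power of two. For any points $P_0,\dots,P_r$, repeated use of the parallelogram law gives

$$\frac{|P_r-P_0|^2}{r}=\sum_{m=0}^{r-1}|P_{m+1}-P_m|^2-\sum_{\ell=2,4,\dots,r}\frac1\ell\sum_{m=0}^{r/\ell-1}\big|P_{m\ell}-2P_{m\ell+\ell/2}+P_{(m+1)\ell}\big|^2, \tag{7}$$

where $\ell$ runs over powers of two. Every term on the right has an unbiased estimator. On a nearly straight row the second differences are small, so the errors at scale $\ell$ decay as a power of $\ell$. Averaging over many rows spreads the weight like a planar current, whose energy is $O(\log R)$.

## V. Discussions

### A. What the Fisher Information Does Not Show

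Keep the two outputs of (2), but choose their probabilities so that $y_{ij}^2$ is unbiased for $d_{ij}^2$. The probabilities change by $O(\sigma)$, and the Fisher information changes by a factor $1+O(\sigma)$. On the lattice network with $\rho\ge\rho_0$, Theorem 4 gives MSE $O(\log R)$ for the new channel. Theorem 2 gives $\Omega(R^2)$ for the old one. Two known channels with almost identical SPEBs can therefore have entirely different scaling laws.

### B. Communication and Accuracy

Let $k=2$ and $\sigma\le1/2$. Round $S_{ij}$ randomly, preserving its mean, to an adjacent point of $\{m^2/4:m=0,1,\dots\}$. The result still satisfies (3) and takes $O(\rho)$ values. A description of $O(\log\rho)$ bits per link thus retains the logarithmic law. This addresses the rate-distortion side of the question in [1, Sec. V-B]. It does not bound the number of rounds of a distributed algorithm.

### C. Limitations

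The results concern orders of growth. The proofs give a very small $\delta$ and very large $\rho_0$ and $C$. The lower bounds are worst-case over deployments, and do not exclude better average performance under a known deployment distribution. Theorem 4 uses bounded errors in the acceptance step. It does not settle the case of Gaussian errors, with known variances or with two measurements per link.

## VI. Conclusion

For range-only localization with independent, bounded, zero-mean errors, the logarithmic law is the minimax law exactly when each link is measured at least twice. With one measurement, small irregularities in the node positions can conceal a deformation of the whole network. A second measurement gives unbiased squared ranges, whose algebraic relations allow position information to cross arbitrarily many hops without accumulating bias.

## Appendix A: Proofs of Results in Section II

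### A. Proposition 1

Cut each lattice cell by a diagonal and interpolate $u$ affinely. On each triangle, the three edge strains determine $\operatorname{sym}\nabla u$. By Korn's inequality, $\mathcal J(u)$ at $p=x$ is comparable to the Dirichlet energy of $u$ on the grid.

Replacing $x$ by $p\in\mathcal P_\varepsilon$ changes each strain by $O(\varepsilon|u_j-u_l|)$, so the comparison persists for small $\varepsilon$. The SPEB is therefore comparable to the effective resistance from the agent to the anchors. This is $O(\log R)$ for all agents, and $\Omega(\log R)$ for agents at distance at least $R/3$ from the anchors. ∎

### B. Theorem 1

Consider the lattice network with $\varepsilon$ small. All $p\in\mathcal P_\varepsilon$ have the same disc graph. Also, $p-x$ extends to an $\varepsilon$-Lipschitz map $f$ of the plane, and $\mathrm{id}+f$ is onto. Since $(1+\varepsilon)a/\sqrt2\le1$, it follows that $\mathcal P_\varepsilon\subseteq\mathcal D_R$.

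For $k=1$, the lower bound is Theorem 2. Reporting the position of an anchor that is nearest in hop count gives the upper bound $O(R^2)$.

For $k\ge2$, the upper bound is Theorem 4. For the lower bound, use the error density $\sigma^{-1}\cos^2(\pi z/2\sigma)$ on $[-\sigma,\sigma]$. Its squared Hellinger distance from its shift by $t$ is at most $Ct^2/\sigma^2$. Take an agent $i$ with $R_i\ge R/3$, and set

$$p_j^\pm=x_j\pm c\sqrt{\log R}\,\Big(1-\frac{\log\max(1,|x_j-x_i|)}{\log(R/4)}\Big)_+\mathbf e_1.$$

Both configurations lie in $\mathcal P_\varepsilon$ for large $R$. The squared differences of their link lengths sum to $O(c^2)$. For small $c$, the two data laws are therefore within $1/2$ in total variation. Since $|p_i^+-p_i^-|=2c\sqrt{\log R}$, the two-point bound gives MSE $\Omega(\log R)$. ∎

## Appendix B: Proofs of Lemma 1 and Theorem 2

### A. Lemma 1

We use induction on $m$, the case $m=0$ being clear. By analytic continuation, the relation holds on the connected set $\mathbb R^2\setminus\{b_1,\dots,b_m\}$. Write it as $A+|\xi-b_m|B=0$, where $A$ and $B$ are sums of the same form involving only $b_1,\dots,b_{m-1}$. Both are analytic near $b_m$.

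Suppose $B$ is not identically zero near $b_m$. The lowest homogeneous Taylor terms at $b_m$ then satisfy $A_0^2=|\xi-b_m|^2B_0^2$. This is impossible, because the irreducible real polynomial $|\xi-b_m|^2$ divides the right side to an odd power. Hence $A$ and $B$ vanish near $b_m$, and the induction hypothesis applies to each. ∎

### B. Theorem 2

Give the anchors color $0$. Color the agents with $1,\dots,\chi$ so that linked agents have different colors, where $\chi$ depends only on $\rho$. Assign each link to its endpoint of higher color. Links between two anchors can be ignored.

Let $f$ be a $\delta$-Lipschitz displacement that vanishes on the anchors. We draw

$$p_i=x_i+f(x_i)+\xi_i$$

in increasing order of color, independently within a color given the lower colors. Anchors have $\xi_i=0$, and agents of color $c$ have $|\xi_i|\le\tau_c$. The radii $\tau_0\le\dots\le\tau_\chi=\varepsilon/4$ are chosen below.

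Let agent $i$ have color $c$ and neighbors $j_1,\dots,j_m$ of lower color. Put

$$b_l=p_{j_l}-x_i-f(x_i),\qquad b_l^0=x_{j_l}-x_i.$$

Then $|b_l-b_l^0|\le\tau_{c-1}+\rho\delta$. Let $\phi_b$ be the vector of the $2^m$ functions $\phi_S(\cdot\,;b)$, and let a bar denote the average over $B(0,\tau_c)$. The matrix $\overline{\phi_b\phi_b^{\mathsf T}}$ is invertible by Lemma 1. Relative to the uniform law on this disc, give $\xi_i$ the density

$$1+\beta^{\mathsf T}\phi_b,\qquad \beta=\Big(\overline{\phi_b\phi_b^{\mathsf T}}\Big)^{-1}\big(\overline{\phi_{b^0}}-\overline{\phi_b}\big).$$

By construction,

$$\mathbb E[\phi_b(\xi_i)\mid\text{lower colors}]=\overline{\phi_{b^0}}. \tag{8}$$

The coordinate $S=\emptyset$ shows that the density has total mass one.

The possible tuples $b^0$ lie in a compact set of tuples of distinct points. Hence there is $\gamma_c>0$, depending only on $\rho$ and $\tau_c$, such that the density is positive whenever $\max_l|b_l-b_l^0|\le\gamma_c$. Working downward from $c=\chi$, set $\tau_{c-1}=\min(\tau_c,\gamma_c/2)$. Finally, choose $\delta\le\varepsilon/2$ with $\rho\delta\le\min_c\gamma_c/2$. The construction is then well defined, and $p\in\mathcal P_\varepsilon$ because $\delta+2\tau_\chi\le\varepsilon$.

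By (8), the conditional law of the measurements assigned to agent $i$ depends only on $b^0$. Integrating out the colors from $\chi$ down to $1$ shows that the law of all the measurements does not depend on $f$.

Now take $f^\pm(x)=\pm\delta\operatorname{dist}(x,\text{anchors})\,\mathbf e_1$. The two experiments can be coupled to produce identical data, while $|p_i^+-p_i^-|\ge2(\delta R_i-\varepsilon)$. The average of the two risks is at least $(\delta R_i-\varepsilon)_+^2$. ∎

## Appendix C: Proof of Theorem 3

We follow Appendix B, now drawing the variances of an agent's assigned links together with its offset $\xi$. Only finitely many tuples $b^0$ occur in the lattice, and we fix one.

Let $\Lambda(d,s)$ be the density of $\bigotimes_{l\le m}\mathcal N(d_l,s_l)$, viewed as a smooth $L^1$-valued function. It satisfies $\partial_{d_l}^2\Lambda=2\partial_{s_l}\Lambda$. Write

$$d(\xi;b)=(|\xi-b_l|)_l,\qquad \Lambda_b(\xi,s)=\Lambda(d(\xi;b),s),$$

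and put $d^0=d(0;b^0)$ and $s^0=(\sigma^2,\dots,\sigma^2)$.

**Step 1: A differential identity.** By the chain rule, there are constant-coefficient operators $T_\beta\in\mathbb R[\partial_d]$ such that

$$\partial_\xi^\beta[F(d(\xi;b^0))]\big|_{\xi=0}=(T_\beta F)(d^0).$$

Let $\mathcal R=\mathbb R[\partial_{d_1}^2,\dots,\partial_{d_m}^2]$. We claim that the $T_\beta$ generate $\mathbb R[\partial_d]$ as an $\mathcal R$-module.

Otherwise the quotient is a nonzero finitely generated module. It maps onto $\mathcal R/\mathfrak m$ for some maximal ideal $\mathfrak m$, and this field embeds in $\mathbb C$. We obtain a nonzero linear map $\psi:\mathbb R[\partial_d]\to\mathbb C$ and numbers $\mu_l\in\mathbb C$ with

$$\psi(T_\beta)=0,\qquad \psi(\partial_{d_l}^2T)=\mu_l\psi(T)\quad\text{for all }\beta,l,T.$$

The function $F(d)=\sum_\alpha\psi(\partial_d^\alpha)(d-d^0)^\alpha/\alpha!$ is entire and nonzero, and it satisfies $\partial_{d_l}^2F=\mu_lF$. It is therefore a linear combination of products whose $l$-th factor is $\cosh(\sqrt{\mu_l}d_l)$ or $\sinh(\sqrt{\mu_l}d_l)/\sqrt{\mu_l}$. The first is a nonzero entire function of $d_l^2$. The second, read as $d_l$ when $\mu_l=0$, is $d_l$ times such a function.

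All derivatives of $F(d(\xi;b^0))$ vanish at $\xi=0$, so this function vanishes near $0$. That contradicts Lemma 1, applied to real and imaginary parts, and proves the claim.

Every monomial $\partial_d^\alpha$ is an element of $\mathcal R$ times one of the $2^m$ square-free monomials. Consequently there is $N$, independent of $\alpha$, such that

$$\partial_d^\alpha\Lambda(d^0,s^0)\in\operatorname{span}\big\{\partial_\xi^\beta\partial_s^\gamma\Lambda_{b^0}(0,s^0):\ |\beta|+2|\gamma|\le|\alpha|+N-1\big\}. \tag{9}$$

**Step 2: Matching to any fixed order.** Fix an integer $A$, and let $\tau\to0$. Take $n=A+N$, and let $\mathcal G$ be the grid of points $(\xi,s)$ with

$$\xi\in\frac{\tau}{2n}\{0,\dots,n\}^2,\qquad s\in s^0+\frac{\tau^2}{n}\{0,\dots,n\}^m.$$

Suppose $|d-d^0|\le C\tau$ and $|s-s^0|\le C\tau^2$. Taylor's formula and the heat equation express $\partial_{d_l}\Lambda(d,s)$, up to $O(\tau^A)$, as a finite sum of terms $O(\tau^{|\alpha|-1})\,\partial_d^\alpha\Lambda(d^0,s^0)$.

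Apply (9), and replace each derivative of weight $j=|\beta|+2|\gamma|$ by its interpolation formula on $\mathcal G$. That formula has coefficients $O(\tau^{-j})$ and error $O(\tau^{n+1-j})$. We get

$$\partial_{d_l}\Lambda(d,s)=\sum_{g\in\mathcal G}O(\tau^{-N})\,\Lambda_{b^0}(g)+O(\tau^A).$$

If $|b-b^0|\le C\tau^{N+1}$, integration from $d(\xi;b^0)$ to $d(\xi;b)$ gives

$$\Lambda_b(g)=\sum_{g'\in\mathcal G}(I+X)_{gg'}\Lambda_{b^0}(g')+O(\tau^A),\qquad X=O(\tau).$$

Multiply the uniform probability vector on $\mathcal G$ by $(I+X)^{-1}$. The resulting weights are positive for small $\tau$. Their mixture of the $\Lambda_b(g)$ is within $O(\tau^A)$ of the uniform mixture of the $\Lambda_{b^0}(g)$. Integrating shows that the weights sum to $1+O(\tau^A)$, so they can be normalized. This replaces (8), with total variation error $O(\tau^A)$.

**Step 3: The network.** Take an agent $i$ with $R_i\ge R/3$, and give color $0$ to every node outside $B(x_i,R/4)$. Links between such nodes have variance $\sigma^2$. Put

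$$\tau_\chi=R^{-\kappa'},\qquad \tau_{c-1}=\tau_c^{N+1},\qquad f^\pm(x)=\pm\tau_0\,(R/4-|x-x_i|)_+\mathbf e_1.$$

Choose $A\ge3/\kappa'$. Only $O(R^2)$ agents are randomized, so the two data laws are within $O(1/R)$ in total variation. All configurations and variances are admissible for large $R$. For small $\kappa'$, the two positions of agent $i$ differ by order $R^{1-\kappa'(N+1)^\chi}$. Taking $2\kappa'(N+1)^\chi\le\min(\kappa,1)$ completes the proof. ∎

## Appendix D: Proofs of Lemma 2 and Proposition 2

### A. Lemma 2

Let $T_{ij}=\max(\sqrt{S_{ij}},\rho/4)$. This is constant on links shorter than $\rho/5$. Using only the graph and the $T_{ij}$, make a measurable choice of a configuration $p'$ that has the same graph, has a node in every closed unit disc, and satisfies

$$|\max(d'_{ij},\rho/4)-T_{ij}|\le1$$

on all links. The true configuration qualifies. On each link, $\max(d_{ij},\rho/4)$ and $\max(d'_{ij},\rho/4)$ then differ by at most $2$.

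Suppose $d_{ij}\le\rho/2$. Extend the segment from $p_i$ to $p_j$ by $\rho/3$, and choose a node $l$ within distance $1$ of its new endpoint. Both $li$ and $lj$ are links longer than $\rho/4+2$, so

$$d'_{ij}\ge d'_{li}-d'_{lj}\ge d_{ij}-6.$$

Exchanging $p$ and $p'$ shows that $|d_{ij}-d'_{ij}|\le6$ whenever either distance is at most $\rho/3$. Following a segment by nodes within distance $1$ of it, in each configuration, gives

$$|d_{ij}-d'_{ij}|\le C(1+d_{ij}/\rho)\quad\text{for all }i,j.$$

Assign the label $x$ to the node nearest to $hx$ in $p'$. All three claims follow for $h\ge C/\varepsilon$ and $\rho\ge400hL_0$. ∎

### B. Good Sites

We turn to Proposition 2. Constants are chosen in this order: an absolute constant $\eta$, then $K$ and $s$, then a large $M$, then a large $L_0$, and finally a small $\varepsilon$. Put $L_n=L_0M^n$. Distances between sites refer to their labels.

A point $y\in\mathbb R^2$ is *$0$-bad* if some disc of radius $L_0/M$ centered in $B(y,L_0)$ contains no accepted site. It is *$(n+1)$-bad* if $B(y,100L_{n+1})$ contains two $n$-bad points at distance at least $1000L_n$.

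Whether $y$ is $n$-bad depends only on the sites in $B(y,200L_n)$. Let $\pi_n$ be the supremum, over squares of side $L_n$, of the probability that the square contains an $n$-bad point. Independence gives $\pi_{n+1}\le CM^4\pi_n^2$. Each site is accepted with probability at least $1/3$, so $\pi_0\to0$ as $L_0\to\infty$. For large $L_0$, we therefore have $\pi_n\le2^{-2^n}$.

A site is *$n$-good* if it is accepted, is not $n$-bad, and is farther than $10^4L_j$ from every $j$-bad point for all $j<n$. An $(n+1)$-good site is $n$-good. A site is *good* if it is $n$-good for all $n$. We claim that

$$B(y,L_n)\text{ has no $n$-bad point}\ \Longrightarrow\ B(y,10^5L_n/M)\text{ has an $n$-good site}. \tag{10}$$

For $n=0$ this follows from the definition. For $n\ge1$, the $(n-1)$-bad points in $B(y,100L_n)$ have diameter at most $1000L_{n-1}$. Hence some $y'\in B(y,5\cdot10^4L_{n-1})$ is farther than $2\cdot10^4L_{n-1}$ from all $(n-1)$-bad points. The site supplied by (10) at level $n-1$ and the point $y'$ is $n$-good, which proves the claim.

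If $B(y,2\cdot10^4L_j)$ has no $j$-bad point for any $j\ge n$, then the site in (10) is good. Thus $\mathbb P(H(y)>L_n)\le C\sum_{j\ge n}\pi_j$. This proves part 1 of Proposition 2.

### C. Queries and the Lowest Level

For the rest of this appendix, condition on the pattern.

A *query* is a set of at most seven sites. An *answer with error $E$*, for any finite set of sites, is a family of unbiased estimators of all squared distances among their nodes, each with $L^q$ error at most $E$.

A *level-$n$ request* is a finite list of queries, with repetitions allowed, that satisfies two conditions:

- Each query consists of $n$-good sites and has diameter at most $10L_n$.
- Each disc of radius $\eta L_n$ contains at most $60$ sites of the request, where a site is counted once for each query containing it.

**Lemma 3.** There is an absolute constant $C_0$ such that the queries of any level-$n$ request have answers with error $\theta_nL_n^2$, where $\theta_n=C_0\varepsilon M^{-3n/4}$. Different answers use disjoint links and blocks. Each answer uses only links within $200L_n$ of its query, and no internal link of any site in the request.

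For $n=0$, give each query its own accepted helper site, outside the request and within distance $2L_0$ of the query. There are at least a constant times $M^2$ candidates, while only $O(\eta^{-2})$ sites and queries lie nearby. A greedy choice therefore succeeds.

For a difference $v$ of two positions in the query, (6) for the helper gives

$$|v|^2=(v^{\mathsf T}V)\,G^{-1}\,(V'^{\mathsf T}v).$$

By (4) and (6), the three factors have unbiased estimators that use disjoint links. Their product is unbiased and has error $O(\varepsilon L_0^2)$. This proves the case $n=0$.

### D. Joining Answers

Assume Lemma 3 at level $n$. Measure labels and positions in units of $L_n$, and write $\theta=\theta_n$. For small $\varepsilon$, we have $\theta^4L_n^2\le1$ for every $n$.

A *joint at $y$* consists of three sites within $1/100$ of $y$, $y+\mathbf e_1$ and $y+\mathbf e_2$, together with $15$ copies of the query on these sites. Let $W$ have as columns the positions of the last two sites relative to the first. Let $V,V',\hat G$ belong to the first site.

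**Lemma 4.** Suppose $(v^{\mathsf T}W,v^{\mathsf T}V)$ and $(W^{\mathsf T}w,V'^{\mathsf T}w)$ have unbiased estimators with errors $E$ and $E'$. Suppose these two estimators, the $15$ answers and $\hat G$ are mutually independent. Then $\langle v,w\rangle$ has an unbiased estimator with error at most

$$C\big(E|w|+E'|v|+EE'+\theta|v||w|\big).$$

*Proof:* Put $F=W^{\mathsf T}W$ and $\Delta=\det F\in[1/2,2]$. Divide the $15$ answers into five groups of three. In group $j$, two answers give unbiased estimates $\hat F_j$ and $\hat\Delta_j$ of $F$ and $\Delta$; each product in the determinant takes one factor from each answer. The third answer gives an estimate $\tilde\Delta_j$, which we clip to $[1/2,2]$. All three have error $O(\theta)$. Set

$$a_j=1-\frac{\hat\Delta_j}{\tilde\Delta_j},\qquad \Phi=\sum_{j=1}^5a_1\cdots a_{j-1}\frac{\operatorname{adj}\hat F_j}{\tilde\Delta_j},\qquad a_*=a_1\cdots a_5.$$

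Since $W(\operatorname{adj}F)W^{\mathsf T}=\Delta I$, we have

$$W\,\mathbb E\big[\operatorname{adj}\hat F_j/\tilde\Delta_j\big]\,W^{\mathsf T}=(1-\mathbb Ea_j)I.$$

The groups are independent, so the sum telescopes to $W(\mathbb E\Phi)W^{\mathsf T}+(\mathbb Ea_*)I=I$. Together with (6), this shows that

$$\widehat{v^{\mathsf T}W}\,\Phi\,\widehat{W^{\mathsf T}w}+a_*\,\widehat{v^{\mathsf T}V}\,\hat G^{-1}\,\widehat{V'^{\mathsf T}w}$$

is exactly unbiased for $\langle v,w\rangle$.

We have $\|\Phi-F^{-1}\|_q\le C\theta$ and $WF^{-1}W^{\mathsf T}=I$, so the first term is within the stated error of $\langle v,w\rangle$. In the present units $|\hat G^{-1}|\le CL_n^2$, while $\|a_*\|_q\le C\theta^5$. The second term therefore has $L^q$ norm at most $C\theta(|v|+E)(|w|+E')$. ∎

Suppose two sets of sites share a joint whose data have not been used. Let them have diameters at most $\ell,\ell'\ge1$ and independent answers with errors $E,E'$. If $o$ is the first site of the joint, then

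$$|p_x-p_y|^2=|p_x-p_o|^2+|p_y-p_o|^2-2\langle p_x-p_o,p_y-p_o\rangle.$$

Lemma 4 therefore gives an answer for their union, with error at most

$$C(E\ell'+E'\ell+EE'+\theta\ell\ell'). \tag{11}$$

A *chain* is a sequence of distinct joints placed at steps of length at most $1$. Each consecutive pair forms a query, which may include one further site within distance $3$. The chain *visits* these further sites. By repeated use of (11), a chain of $N$ joints gives an answer for all its visited sites, with error at most $C_N\theta$.

### E. The Induction Step

Take a level-$(n+1)$ request, and call its sites *old*. We build a level-$n$ request whose answers will answer it.

**Step 1: Separating the queries.** Color the queries with $K=K(\eta)$ colors so that queries of the same color are more than $200M$ apart. Put $s=9000K$. For $0\le i<3K$, grid $i$ consists of the horizontal and vertical lines with coordinate in $3000i+s\mathbb Z$. Give three grids to each color.

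Fix a query $A$. Its sites are $(n+1)$-good, so the $n$-bad points within $100M$ of its first site have diameter at most $1000$. Their $10$-neighborhood lies in an axis-parallel square $Z$ of side $1020$; we take $Z$ empty if there are no such points. This square contains no site of $A$ and meets at most two grids.

Choose a grid of the color of $A$ that misses $Z$. Choose a square $Q\supseteq A$ made of its cells, with side between $20M$ and $30M$.

**Step 2: The new queries.** At each crossing $y$ of the grid in $Q$, place three new sites within $1/100$ of $y$, $y+\mathbf e_1$ and $y+\mathbf e_2$. A bounded affine combination of their labels equals $y$. The same combination of their positions defines a *vertex* with label $y$. Triangulate these vertices by cutting each cell along a diagonal.

For each $a\in A$, place a new joint $J_a$ at $a$. Join each of its $18$ nodes by edges to the three corners of a triangle containing $a$. Together with the triangulation, these edges form a framework. We request:

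- the query $\{a\}\cup J_a$ for each $a\in A$;
- for each edge of the triangulation, a chain of length $O(s)$ visiting the sites of its two vertices;
- for each $a\in A$, a chain of length $O(s)$ visiting $J_a$ and the sites of its three corners;
- two long chains, each visiting the sites of all vertices, all $J_a$, and one further joint $J_*$ placed at a crossing.

Every chain has its own new joints. Chains run along the grid, except that $J_a$ is reached by a horizontal segment from $a$ to the grid that avoids $Z$. They take unit steps, with $O(1)$ extra joints at each visited site. Each long chain traverses a spanning tree, using each of its edges twice.

**Step 3: This is a level-$n$ request.** A disc of radius $5$ meets at most two grids, and each is used there by at most one old query. That query passes through the disc a bounded number of times. For $\eta M\ge2s$, at most $60$ of the horizontal segments meet the disc. Hence a unit disc contains at most $C_1$ old sites and prescribed locations of new sites, where $C_1$ is an absolute constant.

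Choose $\eta$ so small that $C_1$ discs of radius $4\eta$ cannot cover a disc of radius $1/200$, and take $M\ge10^5/\eta$. All prescribed locations are at distance at least $9$ from the $n$-bad points. By (10), the new sites can be chosen one at a time to be $n$-good and at distance at least $3\eta$ from all other sites of the request.

Each new site belongs to at most $19$ queries. Each old site belongs to exactly as many queries as before. Both conditions for a level-$n$ request therefore hold.

**Step 4: An identity with small coefficients.** Identify the points of the framework with their labels, and let $x,y$ be nodes of the joints $J_a$. For any assignment $u$ of vectors to the framework,

$$|\langle x-y,u_x-u_y\rangle|\le C_sM\sqrt{\log M}\,\Big(\sum_{\text{edges }ij}\langle i-j,u_i-u_j\rangle^2\Big)^{1/2}. \tag{12}$$

To see this, interpolate $u$ on the triangles and subtract the infinitesimal rotation from Korn's inequality. This changes neither side. The Dirichlet energy on the vertices is then at most $C_s$ times the sum in (12). The grid resistance bound controls differences of $u$ between vertices, with a factor $\sqrt{\log M}$. The three edge vectors at each node of $J_a$ span the plane uniformly, which extends this control to $x$ and $y$. Finally, $|x-y|\le CM$.

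By duality, there are weights $\omega_{ij}$ with $|\omega|\le C_sM\sqrt{\log M}$ such that

$$\langle x-y,u_x-u_y\rangle=\sum\omega_{ij}\langle i-j,u_i-u_j\rangle\quad\text{for all }u.$$

It follows that every affine function of the labels lies in the kernel of the quadratic form $|u_x-u_y|^2-\sum\omega_{ij}|u_i-u_j|^2$. Let $w$ be $p$ minus the affine function that agrees with $p$ at the corners of one fixed triangle. Then

$$|p_x-p_y|^2=\sum\omega_{ij}|p_i-p_j|^2+\Big(|w_x-w_y|^2-\sum\omega_{ij}|w_i-w_j|^2\Big). \tag{13}$$

Each $w_i$ is a known linear combination of positions, with coefficients summing to zero. By (5), $|w_i|\le C_M\sqrt\varepsilon$.

**Step 5: The answer.** Estimate the first sum in (13) from the short chains. Different edges of the triangulation use independent chains, and only boundedly many other edges occur. By the Marcinkiewicz–Zygmund inequality, the error is at most $C_sM\sqrt{\log M}\,\theta$.

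Estimate the bracket in (13) by Lemma 4, using the two long chains and $J_*$. Its error is at most $C_M\sqrt\varepsilon\,\theta$. We now have an answer for $\bigcup_aJ_a$.

Attach the queries $\{a\}\cup J_a$ one at a time by (11). There are at most seven, so the final error is at most

$$\big(C_sM\sqrt{\log M}+C_M\sqrt\varepsilon\big)\theta\le M^{5/4}\theta=M^2\theta_{n+1},$$

provided that $M$ is large and then $\varepsilon$ is small.

Different old queries use different level-$n$ answers and the internal links of different new sites. No internal link of an old site is used. All links used lie within $200L_{n+1}$ of the query. This proves Lemma 3. ∎

### F. End of the Proof of Proposition 2

Take the smallest $n$ with $L_n\ge\ell$. The single query $\{x,y\}$ gives the first estimator.

For the second, (10) provides a joint $J$ at $x+2L_n\mathbf e_1$. Request two copies of $\{x,y,z\}\cup J$ together with the $15$ queries of $J$. The total count of sites is at most $57$, so this is a level-$n$ request. Apply Lemma 4 with $v=w$. Since $|w|\le CL_n$, the error in the original units is at most $C(\theta_nL_n|w|+\theta_n^2L_n^2)$, as required. ∎

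## Appendix E: Proof of Theorem 4

We use the units of Lemma 2, in which every disc of radius $R$ still contains an anchor. Let $r_*$ be the power of two in $[R,2R)$.

For any label, the estimator can find an anchor within distance $CR$, say at position $b$. It can also find anchors in $B(b+10R\mathbf e_1,R)$ and $B(b+10R\mathbf e_2,R)$. Call these three the *anchor triangle* of the label.

### A. The Pilot Estimate

Apply Proposition 2 to a second family of sites, indexed by $10\mathbb Z^2+(5,5)$. Its data are independent of those of the first family. Replace each of two nodes at distance $O(\ell)$ by the nearest good site of this family. This estimates their squared distance with unconditional $L^q$ error $O(\ell^{5/4})$.

For $x\in r_*\mathbb Z^2$, linear trilateration from its anchor triangle gives an estimate $\tilde p_x$ with error $O(R^{1/4})$.

Suppose $\tilde p$ is defined on $2L\mathbb Z^2$, triangulated by parallel diagonals. Each new point $x\in L\mathbb Z^2$ is the midpoint of an edge $x_0x_1$. Put

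$$w=p_x-\frac{p_{x_0}+p_{x_1}}2,\qquad U=\frac{[\,p_{x_0+2L\mathbf e_1}-p_{x_0},\ p_{x_0+2L\mathbf e_2}-p_{x_0}\,]}{2L}.$$

By (4), we can estimate $U^{\mathsf T}w$ with error $O(L^{1/4})$. Form the analogue of $U$ from $\tilde p$, and let $\tilde U$ be a nearest matrix to it with singular values in $[1/2,2]$. Define

$$\tilde p_x=\frac{\tilde p_{x_0}+\tilde p_{x_1}}2+\tilde U^{-\mathsf T}\,\widehat{U^{\mathsf T}w}.$$

Let $u=p-\tilde p$, and let $g_L$ be the supremum of $\|u_x-u_y\|_q$ over edges at scale $L$. Midpoint interpolation halves edge increments. Also, $\|U-\tilde U\|_q\le Cg_{2L}/L$, and $|w|\le C\sqrt\varepsilon L$ by (5). Hence

$$g_L\le\big(\tfrac12+C\sqrt\varepsilon\big)g_{2L}+CL^{1/4}.$$

For small $\varepsilon$, this gives $g_L\le CL^{1/4}$. Summing over scales yields

$$\|u_x\|_q\le CR^{1/4},\qquad \|u_x-u_y\|_q\le C|x-y|^{1/4}\qquad(x,y\in\mathbb Z^2). \tag{14}$$

### B. Selecting Nodes by Their Pilot Positions

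From now on, good sites and $H$ refer to the first family. Let $\mathcal F$ be generated by the pilot and the pattern of that family. Proposition 2 remains valid given $\mathcal F$. Define

$$\Gamma_x=1+\sup_{y\in\mathbb Z^2}\frac{|u_y-u_x|+H(y)}{(1+|y-x|)^{1/3}}.$$

By (14), $\mathbb E\Gamma_x^{40}\le C\sum_y(1+|y-x|)^{-40/12}\le C$.

For $\zeta\in\mathbb R^2$, let $\nu(\zeta)$ be the good site whose pilot position is nearest to $\zeta$. Let $P(\zeta)=p_{\nu(\zeta)}$ be its true position. For every label $x$,

$$|P(\zeta)-\zeta-u_x|\le C\Gamma_x^2\,(1+|\zeta-\tilde p_x|)^{1/3}. \tag{15}$$

To prove this, put $t=1+|\zeta-\tilde p_x|$. Some labelled node lies within distance $2$ of $\zeta+u_x$, and its label is within $Ct$ of $x$. A good site lies within $C\Gamma_xt^{1/3}$ of this node. The pilot position of that site is within $C\Gamma_x^{4/3}t^{1/3}$ of $\zeta$, so the same holds for $\nu(\zeta)$. The left side $D$ of (15) thus satisfies

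$$D\le C\Gamma_x^{4/3}t^{1/3}+C\Gamma_x(t+D)^{1/3},$$

which implies (15).

### C. Averaging over Rows

A *disc average at scale $r$* is the mean of $|P(\alpha)-P(\beta)|^2/r$, where $\alpha$ and $\beta$ are independent and uniform in two discs with radii in $[r/2,r]$.

**Lemma 5.** Fix a label $a$. For each power of two $r$ with $2\le r\le r_*$, take $O(1)$ disc averages at scale $r$, with discs inside $B(\tilde p_a,Cr)$. Any linear combination of all these averages with bounded coefficients can be estimated with MSE $O(\log R)$. The discs and coefficients may depend on the pilot.

*Proof:* Apply (7) to $P_m=P(\alpha+(m/r)(\beta-\alpha))$. Replace each term by its estimator from Proposition 2, and average over $\alpha$ and $\beta$. The result is unbiased given $\mathcal F$. Regard the first sum in (7) as scale $\ell=1$, and fix one scale $\ell$.

Assign a term whose first point is $P(\zeta)$ to the point $x\in\ell\mathbb Z^2$ nearest to $\nu(\zeta)$. Then $|P(\zeta)-p_x|\le C\ell$, and (15) gives

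$$|\zeta-\tilde p_x|\le C\Gamma_x^3\ell. \tag{16}$$

By (15) again, all sites in the term lie within $C\Gamma_x^3\ell$ of $x$. For $\ell\ge2$, its second difference is at most $C\Gamma_x^3\ell^{1/3}$. Including the factor $1/\ell$, Proposition 2 bounds the conditional standard deviation of the term by

$$C\Gamma_x^4\,\ell^{-1+1/3+1/4}=C\Gamma_x^4\,\ell^{-5/12}.$$

The same bound holds for $\ell=1$.

Next we bound the total weight assigned to $x$. A row at scale $r\ge\ell$ contains $r/\ell$ terms of scale $\ell$. For each, $\zeta$ is a fixed convex combination of $\alpha$ and $\beta$, so its density is at most $C/r^2$. By (16), scale $r$ assigns weight at most $C\Gamma_x^6\ell/r$ to $x$. By (15) at $a$, this weight is zero unless $|x-a|\le C\Gamma_a^2r$. Summing over $\ell\le r\le r_*$, the total weight is at most $C\Gamma_x^6\Gamma_a^4\varphi(x)$, where

$$\varphi(x)=\frac1{(1+|x-a|/\ell)(1+|x-a|/R)},\qquad \sum_{x\in\ell\mathbb Z^2}\varphi(x)^2\le C\log R.$$

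Let $\Xi_x$ be the total error assigned to $x$. Given $\mathcal F$, it is centered and has standard deviation at most $C\ell^{-5/12}\Gamma_x^{10}\Gamma_a^4\varphi(x)$.

The estimators are local, so $\Xi_x$ and $\Xi_{x'}$ are conditionally independent unless $|x-x'|\le C\ell(\Gamma_x+\Gamma_{x'})^3$. The indicator of that event is at most $C(\Gamma_x+\Gamma_{x'})^9(1+|x-x'|/\ell)^{-3}$. The resulting covariance bound has total degree $37<40$ in the variables $\Gamma$. By Hölder's inequality,

$$\mathbb E\Big|\sum_x\Xi_x\Big|^2\le C\ell^{-5/6}\sum_{x,x'}\frac{\varphi(x)\varphi(x')}{(1+|x-x'|/\ell)^3}\le C\ell^{-5/6}\log R.$$

Summing the square roots over $\ell=1,2,4,\dots$ proves the lemma. ∎

### D. The Position Estimate

For a label $a$, let $\mu_r(a)$ be the average of $P$ over $B(\tilde p_a,r)$. Let $\mu_r^{(m)}(a)$ be its average over $B(\tilde p_a+r\mathbf e_m,r)$. Omitting the argument $a$, put

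$$\delta_r=\mu_{r/2}-\mu_r,\qquad U_r=\frac{[\,\mu_r^{(1)}-\mu_r,\ \mu_r^{(2)}-\mu_r\,]}r.$$

By (15),

$$|p_a-\mu_1|\le C\Gamma_a^2,\qquad |\delta_r|\le C\Gamma_a^2r^{1/3},\qquad |U_r-I|\le C\Gamma_a^2r^{-2/3}.$$

The series $\sum r^{-1/3}$ over powers of two converges. Telescoping therefore gives

$$p_a-\mu_{r_*}(a)=\sum_{r=2,4,\dots,r_*}U_r^{\mathsf T}\delta_r+O(\Gamma_a^4). \tag{17}$$

By (4), each coordinate of $U_r^{\mathsf T}\delta_r$ is a bounded combination of disc averages at scale $r$. Lemma 5 thus estimates the left side of (17) with MSE $O(\log R)$.

Now let $a$ be a labelled node within distance $1$ of the agent. Let $b_0,b_1,b_2$ be labelled nodes within distance $1$ of the three anchors of its anchor triangle. Check that each $\tilde p_{b_m}$ is within $R$ of its anchor and that $|\tilde p_a-\tilde p_{b_0}|\le CR$. By (14), this check fails with probability $O(R^{-2})$. In that case, output the position of the first anchor, which contributes $O(1)$ to the MSE.

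Otherwise, write $\tilde p_a=\sum\lambda_m\tilde p_{b_m}$ with $\sum\lambda_m=1$. The coefficients are bounded. Put $\delta_*=\mu_{r_*}(a)-\sum\lambda_m\mu_{r_*}(b_m)$. Then

$$p_a=\sum_m\lambda_mp_{b_m}+\big[p_a-\mu_{r_*}(a)\big]-\sum_m\lambda_m\big[p_{b_m}-\mu_{r_*}(b_m)\big]+\delta_*.$$

The first sum is known within $O(1)$, and each bracket is estimated through (17). By (15), $|\delta_*|\le C\Gamma_a^2R^{1/3}$, so $\delta_*=U_{r_*}^{\mathsf T}\delta_*+O(\Gamma_a^4)$. By (4), Lemma 5 applies to this last term as well.

The total MSE is $O(\log R)$. Returning to the original units multiplies it by the absolute constant $h^2$. ∎
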